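\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Symmetric probes and the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lagrangian torus, toric fibre, symmetric probe, Hamiltonian monodromy}
\subjclass[2020]{Primary 53D12, Secondary 53D20}

\begin{abstract}
A theorem of Brendel says that the toric fibres over two mirror points of a
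symmetric probe are Hamiltonian isotopic, and it gives the induced map on first
homology. We prove it by writing down one Hamiltonian, along whose flow the
position on the probe is a harmonic oscillator. Half a period of this flow
yields both the isotopy and the map on homology. The coordinates we use also
give a short derivation of Brendel's obstructions to equivalence and monodromy,
without a compactness assumption.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetric probes}
McDuff~\cite{McD11} showed how to displace Lagrangian tori in a toric manifold
by means of certain segments in the moment polytope, called probes. Segments
which are probes from both ends were first considered by
Abreu--Borman--McDuff~\cite{ABM14}. Brendel~\cite{Bre25} made them the basic tool
in the Hamiltonian classification of toric fibres. This note gives a short and
elementary proof of his main theorem.

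Let $(X^{2n},\omega,\mu)$ be a toric symplectic manifold, compact or not, with
moment polytope
\[
 \Delta=\{x\in\R^n \mid \ell_1(x),\dots,\ell_N(x)\geqslant 0\},\qquad
 \ell_j(x)=\ip{x,\xi_j}+\lambda_j .
\]
Here $\xi_j\in\Z^n$ is the primitive inward normal of the facet $F_j$. For
$x\in\Int\Delta$, the \emph{toric fibre} $T(x)=\mu^{-1}(x)$ is a free orbit of
$T^n=\R^n/\Z^n$, so that $H_1(T(x);\Z)=\Z^n$. A \emph{symmetric probe} is a
segment $\sigma$ which joins relative interior points of two facets, say $F_1$
and $F_2$, and has a direction vector $v\in\Z^n$ with
\begin{equation}\label{eq:probe}
 \ip{v,\xi_1}=1,\qquad \ip{v,\xi_2}=-1 .
\end{equation}
On $\sigma$, the functions $\ell_1$ and $\ell_2$ are the lattice distances to
the two ends. They are exchanged by the affine reflection
\begin{equation}\label{eq:r}
 r(x)=x-\bigl(\ell_1(x)-\ell_2(x)\bigr)\,v .
\end{equation}
Thus two distinct points of $\sigma$ are equally far from the boundary,
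measured along $\sigma$, exactly when $r$ swaps them.

\begin{TheoremA}[{\cite[Theorems A and 3.2]{Bre25}}]\label{thm:A}
For every $x\in\sigma\cap\Int\Delta$ there is a Hamiltonian diffeomorphism of
$X$ which takes $T(x)$ to $T(r(x))$ and acts on first homology by
\[
 \Phi_\sigma(a)=a+\ip{v,a}(\xi_2-\xi_1).
\]
In particular, if $x$ is the midpoint of $\sigma$, then $\Phi_\sigma$ belongs to
the Hamiltonian monodromy group of $T(x)$.
\end{TheoremA}

Our proof takes the function
\[
 H=\sqrt{\ell_1\ell_2}\,\cos\bigl(2\pi\ip{v,\theta}\bigr)
\]
in action--angle coordinates $(x,\theta)$. Condition~\eqref{eq:probe} makes it
smooth at both ends of the probe. Along its flow, $x$ moves parallel to $v$,
and $u=\ell_1-\ell_2$ satisfies $\ddot u=-4\pi^2u$. At time $\frac12$ the sign
of $u$ has changed, so $x$ has moved to $r(x)$. Transposing the linear part of
$r$ gives $\Phi_\sigma$.

\subsection{Earlier proofs}
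The argument in~\cite{Bre25} first establishes a reduction theorem for slices
of moment polytopes and identifies the reduced space of $\sigma$ with a sphere.
It then exchanges two circles on this sphere and lifts the isotopy to $X$.
Since this controls the diffeomorphism only over $\sigma$, the map
$\Phi_\sigma$ needs a separate computation, which is done in the second
relative homotopy groups of the reduction. None of these steps is needed here.

The fact that $r$ is covered by a Hamiltonian diffeomorphism over a whole
neighbourhood of $\sigma$ is due to
Abreu--Borman--McDuff~\cite[Proposition~6.2.1]{ABM14}. They treat a special case
using a $\mathrm U(2)$-action on two coordinates of the Delzant construction,
and then pass to the general case. The underlying motion, a half-turn of a
sphere, is the same in these two proofs and in ours, and for $X=\C^2$ our
functions are the classical components of the Hopf map. What we add is a
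formula for the Hamiltonian which is valid for every probe, and whose flow can
be found directly on $X$ from two Poisson brackets.

\subsection{Obstructions}
The paper~\cite{Bre25} also contains two obstruction results, which are
independent of Theorem~\ref{thm:A}. For $x\in\Int\Delta$ put
\begin{gather*}
 d(x)=\min_j\ell_j(x),\qquad \cd(x)=\{\xi_j\mid \ell_j(x)=d(x)\},\\
 \Gamma(x)=\Z\ip{\ell_1(x)-d(x),\dots,\ell_N(x)-d(x)}\subset\R .
\end{gather*}

\begin{TheoremA}\label{thm:B}
Suppose that a Hamiltonian diffeomorphism of $X$ takes $T(x)$ to $T(x')$, and
let $\Phi$ be the induced map on first homology. Then
\[
 d(x)=d(x'),\qquad \Gamma(x)=\Gamma(x'),\qquad \Phi\,\cd(x)=\cd(x').
\]
In particular $\#\cd(x)=\#\cd(x')$, and the Hamiltonian monodromy group of
$T(x)$ permutes $\cd(x)$.
\end{TheoremA}

For compact $X$, and more generally for toric reductions of $\C^N$, this
is~\cite[Theorems B and C]{Bre25}. It is deduced there from Chekanov's
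classification of product tori and of their monodromy~\cite{Che96}. We use
instead the inequality between displacement energy and areas of holomorphic
disks~\cite{Che98}. The ideas in this part are known: lifting comes
from~\cite{AM13,Bre25} and versal deformations from~\cite{Che96,CS16}. Our only
change is to lift to $T^*T^n\times\C^N$, which is possible for every $X$.

\subsection{Outline}
Section~\ref{sec:toric} fixes coordinates. Theorem~\ref{thm:A} is proved in
Section~\ref{sec:probes} and Theorem~\ref{thm:B} in Section~\ref{sec:chekanov}.
Section~\ref{sec:examples} displays the Hamiltonian in three examples.

\section{Coordinates on toric manifolds}\label{sec:toric}

Toric manifolds are taken to be connected, with proper moment map. We recall
their standard description by symplectic cuts~\cite{Ler95}. Give
$M=\R^n\times T^n\times\C^N$ the form $\sum_k dx_k\wedge d\theta_k+\omega_{\C^N}$,
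and let $T^N$ act on
\[
 Y=\{(x,\theta,z)\in M \mid \pi|z_j|^2=\ell_j(x)\text{ for all } j\}
\]
by
\begin{equation}\label{eq:action}
 t\cdot(x,\theta,z)=\Bigl(x,\ \theta+\textstyle\sum_j t_j\xi_j,\
 e^{-2\pi i t_1}z_1,\dots,e^{-2\pi i t_N}z_N\Bigr).
\end{equation}
The action is free, since the normals of the facets through any point of
$\Delta$ are part of a basis of $\Z^n$. The symplectic quotient $Y/T^N$ is
toric, with moment map $x$. A toric manifold is determined by its moment
polytope up to equivariant symplectomorphism (see~\cite{Del88}, and~\cite{KL15}
for the non-compact case). Hence we may assume that $X=Y/T^N$ and $\mu=x$.

Over $\Int\Delta$, each $T^N$-orbit contains exactly one point at which all
$z_j$ are real and positive. This gives action--angle coordinates $(x,\theta)$
on the dense open set $\mu^{-1}(\Int\Delta)$, in which
$\omega=\sum_k dx_k\wedge d\theta_k$. We regard functions of $x$ as functions
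on $X$. Our sign convention is that $\dot g=\{g,H\}$ along the flow of $H$, with
$\{\theta_k,x_l\}=\delta_{kl}$. Thus $\ip{\mu,a}$ generates the loops
$t\mapsto(x,\theta+ta)$, which represent the class $a\in\Z^n=H_1(T(x);\Z)$.

\section{Symmetric probes}\label{sec:probes}

We prove Theorem~\ref{thm:A} in the following more precise form.

\begin{theorem}\label{thm:probe}
Let $\sigma$ be a symmetric probe. There are a neighbourhood $U$ of $\sigma$ in
$\Delta$ and a Hamiltonian diffeomorphism $\phi$ of $X$ preserving
$\mu^{-1}(U)$ such that
\begin{equation}\label{eq:cover}
 \mu\circ\phi=r\circ\mu\quad\text{on }\mu^{-1}(U).
\end{equation}
For $x\in U\cap\Int\Delta$, the map $\phi\colon T(x)\to T(r(x))$ induces
$\Phi_\sigma$ on first homology. The Hamiltonian can be chosen with support in
any given neighbourhood of $\mu^{-1}(\sigma)$.
\end{theorem}

\begin{proof}
\emph{The Hamiltonian.} For $j\geqslant3$, the function $\ell_j$ is positive at
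both ends of $\sigma$, and hence on $\sigma$. So
$W=\{\ell_j>0\text{ for all }j\geqslant3\}\subset X$ is a neighbourhood of
$\mu^{-1}(\sigma)$. The function
\begin{equation}\label{eq:f}
 H+iG=\pi\, z_1\bar z_2\; e^{2\pi i\ip{v,\theta}}
 \prod_{j\geqslant3}\Bigl(\frac{z_j}{|z_j|}\Bigr)^{\ip{v,\xi_j}}
\end{equation}
is invariant under~\eqref{eq:action}. Indeed, $t_j$ multiplies the exponential
by $e^{2\pi i t_j\ip{v,\xi_j}}$ and the factor containing $z_j$ by the inverse
of this number; for $j=1,2$ this is~\eqref{eq:probe}. Hence $H$ and $G$ are
smooth real functions on $W$. In action--angle coordinates,
\[
 H=\rho\cos\vartheta,\quad G=\rho\sin\vartheta,\qquad\text{where }
 \rho=\sqrt{\ell_1\ell_2},\quad \vartheta=2\pi\ip{v,\theta}.
\]

\emph{Its flow.} Put $u=\ell_1-\ell_2$. Every function $g$ of $x$ satisfies
$\{\vartheta,g\}=2\pi\,\partial_vg$, and $\partial_v\ell_1=1$,
$\partial_v\ell_2=-1$. Along the flow of $H$ we therefore have
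\begin{align*}
 \dot x&=\{x,\rho\cos\vartheta\}=\rho\sin\vartheta\,\{\vartheta,x\}=2\pi G\,v,\\
 \dot G&=\{\rho\sin\vartheta,\rho\cos\vartheta\}=\rho\,\{\vartheta,\rho\}
        =\pi\,\partial_v(\ell_1\ell_2)=-\pi u .
\end{align*}
By continuity, $\dot x=2\pi Gv$ and $\dot G=-\pi u$ hold on all of $W$. The
first equation gives $\dot u=4\pi G$. It follows that
\begin{equation}\label{eq:osc}
 \ddot u=-4\pi^2u,\qquad\text{and}\qquad m=x-\tfrac12uv\ \text{ is constant.}
\end{equation}

The map $m$ is a projection along $v$, and it sends $\sigma$ to its midpoint
$m_0$. The bounded sets
$U=\{\ell_1\geqslant0,\ \ell_2\geqslant0,\ |m-m_0|<\varepsilon\}\subset\R^n$
shrink to $\sigma$ as $\varepsilon\to0$. For small $\varepsilon$, the set $U$ is
thus open in $\Delta$, and $\mu^{-1}(\overline U)$ is a compact subset of $W$.
Cut off $H$ outside this compact set, and let $\phi$ be the time-$\frac12$ map.
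The levels of $m$ in $\mu^{-1}(U)$ are compact, so a trajectory starting in
$\mu^{-1}(U)$ stays there and obeys~\eqref{eq:osc} for all time. Every solution
of $\ddot u=-4\pi^2u$ has $u(\frac12)=-u(0)$. Hence
\[
 x(\tfrac12)=m-\tfrac12u(0)\,v=x(0)-u(0)\,v=r(x(0)),
\]
which is~\eqref{eq:cover}.

\emph{Homology.} Let $a\in\Z^n$. Since $r$ is an involution, \eqref{eq:cover}
shows that on $\mu^{-1}(U)$
\[
 \ip{\mu,a}\circ\phi^{-1}=\ip{\mu,a}-\ip{v,a}(\ell_1-\ell_2)
 =\ip{\mu,\Phi_\sigma(a)}+\mathrm{const}.
\]
The symplectomorphism $\phi$ therefore carries the orbits of $\ip{\mu,a}$ to
those of $\ip{\mu,\Phi_\sigma(a)}$. These represent the classes $a$ and
$\Phi_\sigma(a)$.
\end{proof}

\begin{remark}
The classification of toric manifolds is only a convenience here; the local
normal form at the two ends of $\sigma$ is enough. The computation applies to
any circle-valued function $\vartheta$ with
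$\vartheta(t\cdot p)=\vartheta(p)+2\pi\ip{v,t}$ for $t\in T^n$, and one exists
over the convex set $U\cap\Int\Delta$ because the torus bundle is trivial there.
Near the two ends, the normal form provides smooth functions $w_1,w_2$ of
weights $v,-v$ with $|w_j|^2=\ell_j$. The invariant functions
$\arg w_1-\vartheta$ and $\arg\bar w_2-\vartheta$ lift to real functions of $x$.
Add to $\vartheta$ a smooth function of $x$ which agrees with them near the
respective ends. Then $\rho e^{i\vartheta}$ equals $w_1\sqrt{\ell_2}$ near one
end and $\bar w_2\sqrt{\ell_1}$ near the other, so it is smooth near
$\mu^{-1}(\sigma)$.
\end{remark}

\section{Chekanov invariants}\label{sec:chekanov}

Write $e(L)$ for the displacement energy of $L$, that is, the infimum of the
Hofer norms $\int_0^1(\max K_t-\min K_t)\,dt$ of compactly supported
Hamiltonians $K$ which displace $L$. We quote the following general result.

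\begin{theorem}[Chekanov~\cite{Che98}]\label{thm:energy}
Let $L$ be a closed Lagrangian submanifold of a symplectic manifold which is
geometrically bounded with respect to a tame almost complex structure $J$. Then
$e(L)$ is at least the smallest area of a non-constant $J$-holomorphic sphere
or $J$-holomorphic disk with boundary on $L$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Under the quotient map $Y\to X$, the preimage of $T(x)$ is the Lagrangian torus
\[
 L(x)=\{x\}\times T^n\times\prod_j\{\pi|z_j|^2=\ell_j(x)\}\subset M .
\]
A Hamiltonian taking $T(x)$ to $T(x')$ may be assumed compactly supported. Pull
it back to $Y$ and extend it to $M$ with compact support. The extension is
$T^N$-invariant on $Y$, so its flow preserves $Y$ and covers the given flow.
Thus it takes $L(x)$ to $L(x')$.

The group $\pi_2(M,L(x))$ is freely generated by the $N$ coordinate disks, which
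have Maslov index $2$ and areas $\ell_j(x)$. So $\Gamma(x)$ is the set of areas
of classes of Maslov index zero, and $\Gamma(x)=\Gamma(x')$.

Next, $e(L(x))=d(x)$. The upper bound is obtained by displacing the smallest
circle in its own plane. For the lower bound, apply Theorem~\ref{thm:energy} to
the flat K\"ahler manifold $M=(\C/i\Z)^n\times\C^N$, which has no non-constant
holomorphic spheres. A holomorphic disk with boundary on $L(x)$ is constant in
the first factor, by the maximum principle for the coordinates $x_k$. The area
of its $z_j$-component is a non-negative integer multiple of $\ell_j(x)$. A
non-constant disk therefore has area at least $d(x)$. We conclude that $d$
agrees on any two Hamiltonian isotopic fibres.

Let $\phi$ be the given diffeomorphism and let $b\in\R^n$ be small. In
action--angle coordinates centred at $T(x')$, the torus $\phi(T(x+\Phi^Tb))$ is
the graph of a closed one-form on $T^n$. As $\phi$ preserves the areas of
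cylinders, the period of this form on $\Phi a$ is $\ip{\Phi^Tb,a}=\ip{b,\Phi a}$,
so its class is $b$. Its graph is thus Hamiltonian isotopic to $T(x'+b)$. Hence
$d(x+\Phi^Tb)=d(x'+b)$, which for small $b$ reads
\[
 \min_{\xi\in\cd(x)}\ip{b,\Phi\xi}=\min_{\xi\in\cd(x')}\ip{b,\xi}.
\]
So $\Phi\,\cd(x)$ and $\cd(x')$ have the same convex hull. Finally, every
$\xi_j\in\cd(x)$ is a vertex of the convex hull of $\cd(x)$. Indeed, for $y$ in
the relative interior of $F_j$, the function
$\xi_k\mapsto\ip{y-x,\xi_k}=\ell_k(y)-d(x)$ on $\cd(x)$ has its unique minimum
at $\xi_j$. The same holds for $x'$, and so $\Phi\,\cd(x)=\cd(x')$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
For $X=\C^2$ and $v=(1,-1)$, we have $H=\pi\re(z_1\bar z_2)$. The
time-$\frac12$ map is $(z_1,z_2)\mapsto(iz_2,iz_1)$, and $r(x_1,x_2)=(x_2,x_1)$.
\end{example}

\begin{example}
For $X=\C^3$ and $v=(1,1,-1)$, the segment through a point with $x_1<x_2$ is a
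symmetric probe between $\{x_1=0\}$ and $\{x_3=0\}$. Here
\[
 H=\pi\re\Bigl(z_1\bar z_3\,\frac{z_2}{|z_2|}\Bigr),\qquad
 r(x)=(x_3,\ x_2+x_3-x_1,\ x_1).
\]
Up to permutations, this is the move between product tori that appears
in~\cite[Lemma~4.1]{CS16} and~\cite[\S5.6]{Bre25}.
\end{example}

\begin{example}
For $X=T^*S^1\times S^2$, with $\Delta=\R\times[-1,1]$, take $v=(k,1)$ for any
$k\in\Z$. Then
\[
 H=\sqrt{1-x_2^2}\,\cos\bigl(2\pi(k\theta_1+\theta_2)\bigr),\qquad
 r(x)=(x_1-2kx_2,\,-x_2).
\]
These reflections generate the equivalences found in~\cite[\S5.5]{Bre25}.
\end{example}

\end{document}
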